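\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{chunk}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\del}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\hh}{\mathrm{H}}
\newcommand{\PS}{\mathrm{P}}
\newcommand{\BB}{\mathrm{B}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}
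\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\card}{card}

\title[Mayer--Vietoris for homotopy Lie algebras]{A Mayer--Vietoris theorem for the homotopy Lie algebra of a Tor-independent tensor product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S_1,S_2$ be Tor-independent quotients of a local ring $R$, and let $S=S_1\otimes_RS_2$. With no further hypothesis, we prove that the homotopy Lie algebra $\pi(S)$ maps onto $\pi(S_1)\times_{\pi(R)}\pi(S_2)$, and that the kernel is abelian, lies in even degrees, and has dimension at most the codepth of $S$. In residual characteristic two, and in several other cases, the kernel is central and is determined by the images of the two ideals in the cotangent space of $R$. This corrects and extends a theorem of Ferraro, Gheibi, Jorgensen, Packauskas and Pollitz. We deduce a formula for the Poincar\'e series of the residue field of $S$ that is valid for every Tor-independent pair.
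\end{abstract}

\maketitle

\section*{Introduction}

Let $(R,\m,k)$ be a commutative noetherian local ring. Surjective local maps $\vp_i\colon R\to S_i=R/I_i$, for $i=1,2$, are \emph{Tor-independent} if $\Tor^R_n(S_1,S_2)=0$ for $n>0$. One then expects the homotopy Lie algebra of $S=S_1\otimes_RS_2$ to be governed by those of $R$, $S_1$ and $S_2$. Functoriality provides a comparison map
\[
\sigma\colon \pi(S)\longrightarrow\pi(S_1)\times_{\pi(R)}\pi(S_2)\,.
\]
By work of Avramov, $\sigma$ is bijective when $R$ is regular and both ideals lie in $\m^2$ \cite{tensor}, and more generally when one of the maps is small \cite{small}.

Ferraro, Gheibi, Jorgensen, Packauskas and Pollitz \cite[Theorem~1]{FGJPP} state that $\sigma$ is bijective in three cases: $k$ has characteristic zero, one $\vp_i$ is almost small, or both have finite weak category. That statement needs a correction. The quotients of $k[[x,y]]$ by $(x)$ and by $(x-y^2)$ are regular and Tor-independent, but their tensor product is singular, so $\sigma$ has a kernel in degree two; see Example~\ref{ex:tangent}.

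Our main result describes $\sigma$ for every Tor-independent pair. To state it, let $L_i$ be the image of $I_i$ in $\m/\m^2$, and set
\[
\tau=\dim_k(L_1\cap L_2)\qquad\text{and}\qquad
\fc=\frac{\pi(R)}{\im\pi(\vp_1)+\im\pi(\vp_2)}\,.
\]

\begin{introthm}\label{A}
For every Tor-independent pair $S_1\leftarrow R\to S_2$ of surjective local maps there is an exact sequence of graded Lie algebras
\[
0\to\fa\to\pi(S)\xrightarrow{\ \sigma\ }\pi(S_1)\times_{\pi(R)}\pi(S_2)\to0\,.
\]
The ideal $\fa$ is abelian and concentrated in even degrees. One has $\fa^{n+1}\cong\fc^n$ for all $n\geqslant1$, and
\[
\tau=\dim_k\fa^2\leqslant\dim_k\fa\leqslant\edim S-\depth S\,.
\]
\end{introthm}

Thus $\sigma$ is always bijective in odd degrees and in all large degrees. It is an isomorphism exactly when the images of $\pi(S_1)$ and $\pi(S_2)$ span $\pi(R)$. The upper bound is attained in every codepth. The next theorem determines $\fa$ completely in several situations; the first of them places no condition on the rings or the maps beyond the residual characteristic.

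\begin{introthm}\label{B}
In the setting of Theorem~\ref{A}, assume one of the following:
\begin{enumerate}
\item $k$ has characteristic two;
\item for some $i$, the map $\pi^n(\vp_i)$ is surjective for all odd $n\geqslant3$; this holds if $R$ is complete intersection, or if $\vp_i$ is almost small or quasi-complete intersection;
\item $R$ is a standard graded Koszul algebra localized at its irrelevant ideal, and $I_1,I_2$ are homogeneous;
\item $\pi(S)$ has no nonzero central element of even degree greater than two.
\end{enumerate}
Then $\fa=\fa^2$ is central of dimension $\tau$. In particular, $\sigma$ is an isomorphism if and only if $\tau=0$, and this is automatic in case \textup{(3)}.
\end{introthm}

We do not know whether $\fa=\fa^2$ always holds. Proposition~\ref{p:flat} shows that this question contains, for maps with trivial residue field extension, the conjecture that flat local maps are almost small; see \cite[Section~4]{AI}. Andr\'e \cite{Andre} proved that conjecture in residual characteristic two, and to our knowledge it is open otherwise. Theorem~\ref{B}(1) extends his result to Tor-independent pairs.

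Theorem~\ref{A} is modeled on the six-term exact sequences attached to a flat map, or a map of finite flat dimension \cite{Andre,Flat,Asterisque,AH}. In characteristic zero a Mayer--Vietoris sequence is available from Andr\'e--Quillen homology, and restrictions on its connecting map can be read from the results on radicals in \cite{AH,FHJLT}. Our argument works in all characteristics. As in \cite{FGJPP}, it builds a minimal model of $S$ from models of the other three rings; the difference is that we glue them along a resolution of the diagonal.

Section~\ref{s:DG} contains the DG algebra tools, and Section~\ref{s:pairs} discusses the example above. Theorem~\ref{A} is proved in Section~\ref{s:model} and Theorem~\ref{B} in Section~\ref{s:two}. Section~\ref{s:app} treats flat maps and establishes the following replacement for \cite[Theorem~2]{FGJPP}.

\begin{introthm}\label{C}
In the setting of Theorem~\ref{A}, put $d_j=\dim_k\fa^{2j}$, so that $d_1=\tau$ and $\sum_jd_j\leqslant\edim S-\depth S$. Then
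\[
\PS^S_k(t)=\frac{\PS^{S_1}_k(t)\,\PS^{S_2}_k(t)}{\PS^R_k(t)}\cdot
\prod_{j\geqslant1}\left(\frac{1+t^{2j-1}}{1-t^{2j}}\right)^{d_j}.
\]
The product equals $1$ if and only if $\sigma$ is bijective. Under any of the conditions in Theorem~\ref{B} it equals $(1-t)^{-\tau}$.
\end{introthm}

\section{Minimal models and their indecomposables}\label{s:DG}

DG algebras are nonnegatively graded and strictly graded commutative. They are also \emph{local}: the degree zero part is a noetherian local ring with residue field $k$, and the projection $A\to k$ is a chain map. Its kernel is denoted $\m_A$, and we set
\[
\ind A=\m_A/\m_A^2\,.
\]
This is a complex of $k$-vector spaces, which may be nonzero in degree zero. Throughout the section $(P,\n,k)$ is a regular local ring, and $K\xrightarrow{\simeq}k$ is the Koszul complex on a minimal generating set of $\n$. Our general reference is \cite{IFR}.

\begin{chunk}\label{c:ext}
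Sets of variables are positively graded and finite in each degree. Odd variables are exterior. Even variables are polynomial in $A[X]$ and are divided power variables in $A\langle Z\rangle$. We use three standard facts; see \cite[Section~1]{AI} and \cite[Sections~1, 2 and~6]{IFR}.
\begin{enumerate}
\item If a nonnegatively graded DG $A$-module is free over the underlying graded algebra, then tensoring with it preserves quasi-isomorphisms. A quasi-isomorphism between two such modules is preserved by every tensor product.
\item A map of DG $P$-algebras with source $P[X]$ lifts through any surjective quasi-isomorphism.
\item If $\del c=0$ and $\del z=c$, then $P[c]\langle z\rangle\to P$ is a quasi-isomorphism, whatever the parity of $c$. The same holds for a family of such pairs.
\end{enumerate}
\end{chunk}

\begin{chunk}\label{c:pi}
Let $A$ be a local ring. The quotient of $\Tor^A_{>0}(k,k)$ by products and by divided powers of exponent at least two is denoted $\pi_*(A)$. Its graded dual is the \emph{homotopy Lie algebra} $\pi(A)\subseteq\Ext_A(k,k)$, whose bracket is the graded commutator. Both are functorial and unchanged by completion. The \emph{deviations} $\ve_n(A)=\dim_k\pi^n(A)$ satisfy
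\begin{equation}\label{e:product}
\PS^A_k(t)=\prod_{j\geqslant1}\frac{(1+t^{2j-1})^{\ve_{2j-1}(A)}}{(1-t^{2j})^{\ve_{2j}(A)}}\,.
\end{equation}
See \cite[Sections~7.1 and~10.2]{IFR}. A local map $\vp$ with trivial residue field extension is \emph{almost small} if $\pi^{\geqslant2}(\vp)$ is surjective \cite[Proposition~4.3]{AI}.
\end{chunk}

\begin{chunk}\label{c:model}
Every local ring $A=P/J$ has a \emph{minimal model} over $P$. This is a quasi-isomorphism $M=P[X]\to A$ with $\del X\subseteq\n M+(X)^2$. The complex $\ind M$ then has the form
\[
\cdots\xrightarrow{\ 0\ }kX_2\xrightarrow{\ 0\ }kX_1\longrightarrow\n/\n^2\,.
\]
If $J\subseteq\n^2$, then $\card X_n=\ve_{n+1}(A)$ for $n\geqslant1$; see \cite[Section~7.2]{IFR}.

In general, choose $T\subseteq M_1$ so that $\del T$ gives a basis of the image of $J$ in $\n/\n^2$. Then $T$ is part of a basis of $M_1$, so we may assume $T\subseteq X_1$. The ring $P'=P/(\del T)$ is regular and $P[T]\to P'$ is a quasi-isomorphism. Hence so is
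\[
M\longrightarrow M'=M/(T,\del T)=P'[X\smallsetminus T]\,.
\]
Here $M'$ is a minimal model of $A$ over $P'$, and $\dim P'=\edim A$. The surjection $\ind M\to\ind M'$ is also a quasi-isomorphism, as its kernel is $kT\xrightarrow{\cong}k\,\del T$.
\end{chunk}

The first lemma resolves the diagonal of a minimal model. It is a divided power version of the model of a path space in rational homotopy theory.

\begin{lemma}\label{l:diagonal}
Let $M=P[W]$ be a minimal model of $A=P/J$, where $J\subseteq\n^2$, and write $M\otimes_PM=P[W',W'']$. Multiplication extends to a quasi-isomorphism
\[
\Delta=P[W',W'']\langle Z\rangle\longrightarrow M\,,\qquad Z=\{z_w\}_{w\in W}\,,\quad|z_w|=|w|+1\,,
\]
with the following properties.
\begin{enumerate}
\item For $w\in W_n$ one has $\del z_w=w'-w''+r_w$, where $r_w\in P[W'_{<n},W''_{<n}]\langle Z_{\leqslant n}\rangle$.
\item For any map $\kappa\colon M\to K$ of DG $P$-algebras, the augmentation of $C=\Delta\otimes_MK$ to $k$ is a quasi-isomorphism, and $k\otimes_MC$ has zero differential.
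\item Modulo $\n$, each $r_w$ lies in $(W',W'')\cdot\Delta_{>0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct surjective quasi-isomorphisms
\[
\Delta(n)=P[W'_{\leqslant n},W''_{\leqslant n}]\langle Z_{\leqslant n+1}\rangle\longrightarrow P[W_{\leqslant n}]\,,
\]
starting from $\Delta(0)=P$. For $w\in W_n$, the cycle $\del w'-\del w''$ lies in the kernel of $\Delta(n-1)\to P[W_{<n}]$. That kernel is exact, so it contains an element $r_w$ for which $c_w=w'-w''+r_w$ is a cycle. Use the $c_w$ as variables in place of the $w'$, and adjoin $z_w$ with $\del z_w=c_w$. This gives
\[
\Delta(n)=\Delta(n-1)[W''_n]\otimes_PP[c_w]\langle z_w\rangle_{w\in W_n}\,.
\]
By \ref{c:ext}, the maps $\Delta(n)\to\Delta(n-1)[W_n'']\to P[W_{\leqslant n}]$ are quasi-isomorphisms. Their composite sends $w'$ and $w''$ to $w$. The union of the $\Delta(n)$ satisfies (1).

Since $\Delta$ is free over $M$ on either side, $C\to K\to k$ and $C\to A\otimes_MC$ are quasi-isomorphisms. So $A\otimes_MC$ is a free resolution of $k$ over $A$. By \ref{c:model}, it is obtained by adjoining $\ve_n(A)$ exterior or divided power variables in each degree $n\geqslant1$. By \eqref{e:product} its ranks are the Betti numbers of $k$, so it is minimal. This proves (2).

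A map $\kappa$ exists by \ref{c:ext}(2). Hence the quotient $k\otimes_M\Delta\otimes_Mk$ of $k\otimes_MC$ has zero differential. Modulo $\n$, every monomial of $r_w$ therefore has a factor in $W'_{<n}\cup W''_{<n}$. As $|r_w|=n$, it has a second factor of positive degree, which proves (3).
\end{proof}

\begin{chunk}\label{c:theta}
For a local DG algebra $M$ and $n\geqslant0$, the connecting map of $0\to\m_M\to M\to k\to0$ and the map from the derived to the ordinary tensor product define
\[
\theta\colon\Tor^M_{n+1}(k,k)\longrightarrow\Tor^M_n(\m_M,k)\longrightarrow\hh_n(\ind M)\,.
\]
This is natural for all maps of local DG algebras inducing the identity on $k$.
\end{chunk}

The next statement is a form of \cite[Theorem~3.4]{AI}; see also \cite{Briggs}. We include a proof because we need a single identification that is compatible with several maps at once.

\begin{lemma}\label{l:theta}
If $M$ is a minimal model of $A=P/J$, then $\theta$ induces isomorphisms $\pi_{n+1}(A)\cong\hh_n(\ind M)$ for $n\geqslant0$. They are natural with respect to maps of minimal models.
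\end{lemma}

\begin{proof}
Identify $\Tor^A(k,k)$ with $\Tor^M(k,k)$. By \ref{c:model} and the naturality of $\theta$, we may assume $J\subseteq\n^2$. Take $C$ from Lemma~\ref{l:diagonal}. It is free over $M$ on the divided power monomials in $Z$ and the variables of $K$. The resolution $A\otimes_MC$ identifies $k\otimes_MC$ with $\Tor^A(k,k)$, together with its divided powers. So these variables give a basis of $\pi_*(A)$.

For a monomial $\mu\neq1$, the class $\theta(\mu)$ is the coefficient of $1$ in $\del\mu\in\m_MC$, taken modulo $\m_M^2$. By the Leibniz rule it vanishes unless $\mu$ is a variable. The variables of $K$ map to a basis of $\n/\n^2$, and $\theta(z_w)=w$ by Lemma~\ref{l:diagonal}(1). Thus $\theta$ induces the asserted isomorphisms, and they inherit its naturality.
\end{proof}

The last lemma is a variant of the mapping theorem of F\'elix and Halperin \cite{FH}; compare \cite{AH}. The use of a nilpotent ideal goes back to Gulliksen \cite{GL}. We need to allow polynomial and divided power variables together.

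\begin{lemma}\label{l:nil}
Let $G=k[Y]\langle U\rangle$ be a DG algebra with $\del(Y\cup U)\subseteq(Y)\cdot G_{>0}$, and with $\del(u^{(j)})=\del(u)u^{(j-1)}$ for even $u\in U$. If $\hh_n(G)=0$ for all $n>c$, then every variable in $U$ has odd degree and $\card U\leqslant c$.
\end{lemma}

\begin{proof}
The quotient $G'=G/(Y)=k\langle U\rangle$ has zero differential. It suffices to prove $(G'_{>0})^{c+1}=0$. Indeed, for an even variable $u$ one has $u^{c+1}\ne0$ in characteristic zero, and $u\,u^{(p)}\cdots u^{(p^c)}\neq0$ in characteristic $p$; and a product of distinct odd variables is nonzero.

For a DG $G$-algebra $F$, consider the bar construction
\[
\BB(F)=\bigoplus_{s\geqslant0}F\otimes_k(\Sigma G_{>0})^{\otimes s}\otimes_kG'\,.
\]
It is a DG algebra under the shuffle product. Its differential is $b+\del$, where $b$ lowers the bar degree $s$ by one and $\del$ preserves it.

We claim that every element of $G'_{>0}$ is a boundary in $\BB(k)$. Give each variable length one and $u^{(j)}$ length $j$, and extend length additively to $\BB(k)$. Then $b$ preserves length, while $\del$ strictly raises it. The homology of $b$ is $\Tor^G(k,G')\cong\Tor^{k[Y]}(k,k)$, computed over the underlying graded algebras. Polynomial and exterior algebras are Koszul, so this homology is concentrated where length equals bar degree.

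Let $\xi$ be a homogeneous cycle of $\BB(k)$ all of whose terms have length greater than their bar degree. Its component $\xi_s$ of least bar degree satisfies $b\xi_s=0$. Hence $\xi_s=b\eta$, where $\eta$ has bar degree $s+1$ and terms of length at least $s+1$. The cycle $\xi-(b+\del)\eta$ satisfies the same condition as $\xi$, and lies in bar degrees greater than $s$. The bar degree is bounded in each total degree, so repeating this step shows that $\xi$ is a boundary. The claim is the case of bar degree zero.

Now put $F=G/(G_{>c}+\del G_{c+1})$. Then $G\to F$ is a quasi-isomorphism and $(F_{>0})^{c+1}=0$. The maps $G'\to\BB(G)\to\BB(F)$ are quasi-isomorphisms of DG algebras. By the claim, each element of $G'_{>0}$ is homologous in $\BB(F)$ to a cycle in
\[
\Ker\bigl(\BB(F)\to\BB(k)\bigr)=F_{>0}\,\BB(F)\,.
\]
A product of $c+1$ such cycles is zero, so $(G'_{>0})^{c+1}=0$.
\end{proof}

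\section{Tangent quotients}\label{s:pairs}

\begin{notation}\label{n:pair}
From now on $\vp_i\colon R\to S_i=R/I_i$ are surjective local maps and $S=S_1\otimes_RS_2$. The symbols $\sigma$, $L_i$, $\tau$ and $\fc$ are as in the introduction, and $\fa=\Ker\sigma$. Tor-independence is assumed only where stated. The dual of $\fc^n$ is the kernel of
\[
\pi_n(R)\longrightarrow\pi_n(S_1)\oplus\pi_n(S_2)\,.
\]
For $n=1$ this kernel is $L_1\cap L_2$, so $\dim_k\fc^1=\tau$.
\end{notation}

\begin{example}\label{ex:tangent}
Let $k$ be any field, let $r\geqslant1$, and set
\[
R=k[[x_1,y_1,\dots,x_r,y_r]]\,,\quad I_1=(x_1,\dots,x_r)\,,\quad I_2=(x_1-y_1^2,\dots,x_r-y_r^2)\,.
\]
The $2r$ generators form a regular sequence, so the pair is Tor-independent. The rings $R$, $S_1$ and $S_2$ are regular, so their homotopy Lie algebras lie in degree one. However,
\[
S=k[[y_1,\dots,y_r]]/(y_1^2,\dots,y_r^2)
\]
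has $\pi^2(S)\cong k^r$. Hence $\tau=\dim_k\fa=\edim S-\depth S=r$.
\end{example}

\begin{remark}\label{r:source}
The maps in Example~\ref{ex:tangent} are almost small and have finite projective dimension, hence finite weak category. So \cite[Theorem~1]{FGJPP} fails as stated under each of its three hypotheses. The same is true of \cite[Theorem~2]{FGJPP}, which would give $\PS^S_k(t)=1$. The error is in \cite[Lemma~2.5]{FGJPP}: the inclusion $I_1\cap I_2\subseteq\m^2$ does not force $L_1\cap L_2=0$.

A similar issue arises in higher degrees. The proof of \cite[Theorem~4.5]{FGJPP} uses the ordinary tensor product of models of $S_1$ and $S_2$ over a model of $R$, although neither factor need be flat over it. This loses the contribution of any variable that is killed on both sides. For these reasons we do not use the results of \cite{FGJPP} below.
\end{remark}

\section{A model for the tensor product}\label{s:model}

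All the statements to be proved are unaffected by completion. In this section and the next we therefore assume $R=P/J$, with $(P,\n,k)$ regular and $J\subseteq\n^2$.

\begin{chunk}\label{c:setup}
Choose minimal models $M=P[W]$ of $R$ and $M_i=P[Y^i]$ of $S_i$, all over the same ring $P$. Lift $\vp_i$ to a map $\phi_i\colon M\to M_i$ of DG $P$-algebras. Put $Y=Y^1\sqcup Y^2$ and
\[
\ell=(\ind\phi_1,-\ind\phi_2)\colon kW\longrightarrow kY\,.
\]
By Lemma~\ref{l:theta}, the kernel of $\ell$ in degree $n\geqslant1$ is dual to $\fc^{n+1}$. After a linear change of variables, $W=W^\circ\sqcup W^\bullet$ with $W^\bullet$ a basis of $\Ker\ell$. Choose $Y^\circ\subseteq Y$ mapping to a basis of $\Coker\ell$.

Let $\Delta$ be as in Lemma~\ref{l:diagonal}. Write $Z=Z^\circ\sqcup U$, where $Z^\circ$ is indexed by $W^\circ$ and $U$ by $W^\bullet$, and form
\[
D=M_1\otimes_M\Delta\otimes_MM_2=P[Y]\langle Z\rangle\,.
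\]
The module $\Delta\otimes_MM_2$ is free over $M$ on the left and maps quasi-isomorphically to $S_2$. So $F=R\otimes_M\Delta\otimes_MM_2$ is an $R$-free resolution of $S_2$, and $D\to S_1\otimes_RF$ is a quasi-isomorphism. Therefore $\hh(D)\cong\Tor^R(S_1,S_2)$.
\end{chunk}

\begin{lemma}\label{l:cancel}
Let $G$ be the quotient of $D$ by the ideal generated by $\del Z^\circ$ and by the monomials of positive degree in $P\langle Z^\circ\rangle$. Then $D\to G$ is a quasi-isomorphism, and $G=P[Y^\circ]\langle U\rangle$ as a graded algebra. In $\overline G=k\otimes_PG$ one has
\[
\del(Y^\circ\cup U)\subseteq(Y^\circ)\cdot\overline G_{>0}\,.
\]
\end{lemma}

\begin{proof}
Let $\fy$ be the ideal of $\overline D=k\otimes_PD$ generated by $Y$. Minimality of the $M_i$, together with parts (1) and (3) of Lemma~\ref{l:diagonal}, gives
\begin{equation}\label{e:linear}
\del y\equiv0\quad\text{and}\quad\del z_w\equiv\ell(w)\pmod{\fy\,\overline D_{>0}}
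\end{equation}
for $y\in Y$ and $w\in W$. Thus $Y^\circ\cup\del Z^\circ$ maps to a basis of $\fy/\fy\overline D_{>0}=kY$. By induction on degree, this set generates $\fy$ as an ideal and $\overline D$ as a $k\langle Z\rangle$-algebra.

Take variables $c_w$ of degree $|w|$, for $w\in W^\circ$. By Nakayama's lemma, the map of graded $P\langle Z\rangle$-algebras
\[
P\langle Z\rangle[Y^\circ,\{c_w\}]\longrightarrow D\,,\qquad c_w\mapsto\del z_w\,,
\]
is surjective. In each degree its source and target are free of the same finite rank, so it is bijective. Hence, as a graded algebra,
\[
D=N\otimes_PP[Y^\circ]\langle U\rangle\,,\qquad\text{where }N=P[\del Z^\circ]\langle Z^\circ\rangle\,.
\]
Here $N$ is a DG subalgebra, and $N\to P$ is a quasi-isomorphism by \ref{c:ext}(3). So $D\to P\otimes_ND=G$ is one as well. The image of $\fy$ in $\overline G$ is $(Y^\circ)$, so the last assertion follows from \eqref{e:linear}.
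\end{proof}

The following consequence requires only the eventual vanishing of Tor.

\begin{proposition}\label{p:odd}
If $\Tor^R_n(S_1,S_2)=0$ for $n\gg0$, then $U$ is finite and consists of odd variables. Equivalently, $\fc$ is finite dimensional and concentrated in odd degrees.
\end{proposition}

\begin{proof}
The complex $G$ of free $P$-modules has bounded homology. Hence so does $K\otimes_PG\simeq\overline G$. By Lemma~\ref{l:cancel} we may apply Lemma~\ref{l:nil} to $\overline G$. It remains to note that $\card U_n=\dim_k\fc^n$ for $n\geqslant2$.
\end{proof}

\begin{theorem}\label{t:six}
If $\vp_1,\vp_2$ are Tor-independent, then $G=P[Y^\circ,U]$ is a minimal model of $S$ over $P$. For each $j\geqslant1$ there is an exact sequence
\begin{multline*}
0\to\pi^{2j-1}(S)\to\pi^{2j-1}(S_1)\times\pi^{2j-1}(S_2)\xrightarrow{\ \rho\ }\pi^{2j-1}(R)\\
\to\pi^{2j}(S)\to\pi^{2j}(S_1)\times\pi^{2j}(S_2)\xrightarrow{\ \rho\ }\pi^{2j}(R)\to0\,.
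\end{multline*}
Here $\rho$ is the difference of $\pi(\vp_1)$ and $\pi(\vp_2)$, and the maps out of $\pi(S)$ are induced by the projections $S_i\to S$.
\end{theorem}

\begin{proof}
By Proposition~\ref{p:odd}, no divided powers occur in $G$. Since $\hh(G)=S$, Lemma~\ref{l:cancel} shows that $G$ is a minimal model. The maps $M_i\to D\to G$ lift $S_i\to S$, and together they induce
\[
\iota\colon\ind M_1\oplus\ind M_2\longrightarrow\ind G\,.
\]
For $n\geqslant1$ one has $\ind_nG=kY^\circ_n\oplus kU_n$. The map $\iota$ is the identity on $Y^\circ$, and it kills $\ell(W^\circ)$ by \eqref{e:linear}. So there are exact sequences
\begin{equation}\label{e:five}
0\to kW^\bullet_n\to kW_n\xrightarrow{\ \ell\ }kY_n\xrightarrow{\ \iota\ }\ind_nG\to kU_n\to0\,.
\end{equation}
Moreover $kU_{n+1}\cong kW^\bullet_n$, and these spaces vanish for odd $n$.

For $j\geqslant2$, splice the sequences \eqref{e:five} for $n=2j-1$ and $n=2j-2$. Applying Lemma~\ref{l:theta} and dualizing gives the desired sequence.

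For $j=1$, note that $W^\bullet_1$ and $U_1$ are empty. The differentials of the complexes of indecomposables thus give a commutative diagram with exact rows
\[
\begin{array}{ccccccccc}
0&\to&kW_1&\to&kY^1_1\oplus kY^2_1&\to&\ind_1G&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&\n/\n^2&\to&\n/\n^2\oplus\n/\n^2&\to&\n/\n^2&\to&0
\end{array}
\]
whose lower maps are $a\mapsto(a,-a)$ and addition. Apply the snake lemma and Lemma~\ref{l:theta}, and dualize.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The pullback is $\Ker\rho$ and $\fc=\Coker\rho$. So Theorem~\ref{t:six} shows that $\sigma$ is surjective, that $\fa$ lies in even degrees, and that $\fa^{n+1}\cong\fc^n$. In particular,
\[
\dim_k\fa^2=\tau\qquad\text{and}\qquad\dim_k\fa=\tau+\card U\,.
\]
To bound this number and to see that $\fa$ is abelian, we map $G$ onto an exterior algebra.

Choose a map $\lambda\colon M_2\to K$ of DG $P$-algebras, and set $\kappa=\lambda\phi_2$. Together with the augmentation $M_1\to k$, it induces
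\[
D\longrightarrow E=k\otimes_M\Delta\otimes_MK=\Bigl(\bigwedge\n/\n^2\Bigr)\langle Z\rangle\,,
\]
where $\n/\n^2=\m/\m^2$ is placed in degree one. This map kills $Y^1$ and sends $Y^2$ into $\bigwedge\n/\n^2$. It takes an element of $M_2$ of degree one to the class of its boundary. By Lemma~\ref{l:diagonal}(2), the differential of $E$ is zero.

Write $L_2=(L_1\cap L_2)\oplus L'$, and choose a retraction $\n/\n^2\to L_1\cap L_2$ that kills $L'$. Extend it to a surjection
\[
E\longrightarrow\Lambda=\Bigl(\bigwedge(L_1\cap L_2)\Bigr)\langle U\rangle
\]
by killing the variables in $Z^\circ$ and their divided powers. The target is an exterior algebra on $\dim_k\fa$ odd generators, with zero differential. The composite $D\to\Lambda$ is surjective and kills all boundaries, so it induces a surjective map of DG algebras $f\colon G\to\Lambda$.

Choose elements of degree one in $M_1$ whose boundaries give a basis of $L_1$, and elements of degree one in $M_2$ whose boundaries give a basis of $L'$. Let $T\subseteq G_1$ consist of their images. Then $\del T$ gives a basis of $L_1+L_2$, and $f(T)=0$. Form $P'$ and $G'=G/(T,\del T)$ as in \ref{c:model}. The map $f$ factors through $k[X]=k\otimes_{P'}G'$. By the Auslander--Buchsbaum formula,
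\[
\hh_n(k[X])=\Tor^{P'}_n(k,S)=0\qquad\text{for }n>\edim S-\depth S\,.
\]

Lift the generators of $\Lambda$ to a set $X''\subseteq k[X]$, and complete it to a set of variables $X'\sqcup X''$. After subtracting from each variable of $X'$ the element of $k[X'']$ with the same image, the kernel of $k[X]\to\Lambda$ is $(X')$. All boundaries lie in this kernel and are decomposable, so they lie in $(X')\cdot k[X]_{>0}$. Lemma~\ref{l:nil} now gives
\[
\dim_k\fa=\card X''\leqslant\edim S-\depth S\,.
\]

Finally, for $n\geqslant1$ the map $f$ induces a surjection
\[
\pi_{n+1}(S)\cong\hh_n(\ind G)\cong kX_n\longrightarrow\ind_n\Lambda\,.
\]
It kills the image of $\hh_n(\ind M_1)$, because $Y^1$ maps to zero in $\Lambda$. It also kills the image of $\hh_n(\ind M_2)$. Indeed, for $n\geqslant2$ the image of $Y^2_n$ lies in $\bigwedge^n(L_1\cap L_2)$, which is decomposable; and a cycle of $\ind_1M_2$ is represented by an element with boundary in $\n^2$. The dual map therefore embeds $(\ind\Lambda)^\vee$ into $\fa$, and it is onto by a dimension count. By the naturality of $\theta$, the space $\fa$ lies in the image of the algebra map
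\[
\Ext_\Lambda(k,k)\longrightarrow\Ext_G(k,k)\cong\Ext_S(k,k)\,.
\]
The source is a polynomial ring on generators of even degree, so $\fa$ is abelian.
\end{proof}

\section{Residual characteristic two and other vanishing criteria}\label{s:two}

In characteristic two, a natural operation turns an even variable of a minimal model into an odd one. This will let us apply Proposition~\ref{p:odd} in both parities. The operation is a version of Cartan's transpotence \cite{Cartan}; related constructions in minimal models appear in \cite{DP}.

\begin{lemma}\label{l:gamma}
Assume $k$ has characteristic two. For each minimal model $M=P[X]$ of a quotient of $P$, and each even $n\geqslant2$, there is an additive map
\[
\gamma\colon M_n\longrightarrow\ind_{2n+1}M
\]
with the following properties.
\begin{enumerate}
\item It commutes with maps of minimal models.
\item It vanishes on $(\m_M^2)_n$.
\item It is nonzero on each variable $x\in X_n$.
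\end{enumerate}
\end{lemma}

\begin{proof}
Every cycle of positive degree in $M$ is a boundary, and by minimality it lies in $\m_M^2$. Let $a\in M_n$. As $\del a$ has odd degree, $a\,\del a$ is a cycle. Also $\del(a^2)=2a\,\del a$. So we can successively choose $s_a\in M_{2n}$ and $v_a\in M_{2n+1}$ with
\begin{equation}\label{e:sv}
\del s_a=a\,\del a\qquad\text{and}\qquad\del v_a=a^2-2s_a\,.
\end{equation}
Any other choice has the form $(s_a+\del t,\ v_a-2t+z)$ with $z$ a cycle. Since $2\in\n$, the class $\gamma(a)$ of $v_a$ in $\ind M$ is well defined. Maps of DG algebras preserve \eqref{e:sv}, which proves (1). For additivity, take $s_{a+b}=s_a+s_b+ab$ and $v_{a+b}=v_a+v_b$.

For (2), it suffices to treat $a=bc$ with $b,c\in\m_M$ homogeneous. If both are odd, then $a^2=0=a\,\del a$, and we take $s_a=v_a=0$. Otherwise both are even and we may assume $|c|>0$. Put
\[
s_a=b^2s_c-b\,\del(b)\,v_c\qquad\text{and}\qquad v_a=b^2v_c\,.
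\]
Since $b\,\del b$ is an odd cycle,
\begin{align*}
\del s_a&=2b\,\del(b)\,s_c+b^2c\,\del c+b\,\del(b)(c^2-2s_c)=a\,\del a\,,\\
\del v_a&=2b\,\del(b)\,v_c+b^2(c^2-2s_c)=a^2-2s_a\,.
\end{align*}
As $v_a\in\m_M^2$, we get $\gamma(a)=0$.

For (3), reduce modulo $\n$ to get $\del v_x=x^2$ in $k[X]$. If $v_x$ were in $(X)^2$, then minimality would put $x^2$ in $(X)^3$. This is impossible for a polynomial variable.
\end{proof}

\begin{theorem}\label{t:two}
If $k$ has characteristic two and $\Tor^R_n(S_1,S_2)=0$ for $n\gg0$, then
\[
\pi^n(R)=\im\pi^n(\vp_1)+\im\pi^n(\vp_2)\qquad\text{for all }n\geqslant2\,.
\]
\end{theorem}

\begin{proof}
We must show that the set $W^\bullet$ in \ref{c:setup} is empty. By Proposition~\ref{p:odd}, $\Ker\ell$ lies in even degrees. Suppose $w\in W^\bullet$. Then $\phi_i(w)\in\m_{M_i}^2$ for $i=1,2$, so Lemma~\ref{l:gamma} gives
\[
(\ind\phi_i)(\gamma(w))=\gamma(\phi_i(w))=0\,.
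\]
Thus $\gamma(w)$ is a nonzero element of $\Ker\ell$ of odd degree, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Since $\pi(S)$ is positively graded, the top nonzero component of the finite dimensional ideal $\fa$ is central. So it suffices to prove $\fa=\fa^2$, or equivalently $\fc^n=0$ for odd $n\geqslant3$. The same observation settles case (4). Case (1) is Theorem~\ref{t:two}.

Case (2) follows from the definition of $\fc$. Almost small maps satisfy its hypothesis by definition. If $R$ is complete intersection, then $\pi^{\geqslant3}(R)=0$; see \cite[Section~7.3]{IFR}. If $\vp_i$ is quasi-complete intersection, then $\pi^{\geqslant3}(\vp_i)$ is bijective by \cite[Theorem~33]{Briggs}; see also \cite{AHS}.

In case (3), a linear form in both ideals lies in $I_1\cap I_2=I_1I_2\subseteq\m^2$, so $\tau=0$. Carry out the construction of Section~\ref{s:model} over a polynomial ring, making all choices homogeneous. The differentials and $\theta$ then preserve internal degrees, and $z_w$ has the internal degree of $w$. Since $R$ is Koszul, Lemma~\ref{l:theta} shows that each $w\in W_n$ has internal degree $n+1$. If $w\in W^\bullet_n$, then $z_w$ is a variable of the minimal model $G$. It therefore gives a nonzero element of $\pi_{n+2}(S)$ of internal degree $n+1$. But $S$ is standard graded, so $\Tor^S_{n+2}(k,k)$ lies in internal degrees at least $n+2$. Hence $W^\bullet$ is empty.
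\end{proof}

\section{Applications}\label{s:app}

\begin{proof}[Proof of Theorem~\ref{C}]
The middle map of the sequence in Theorem~\ref{t:six} has rank $d_j$. Counting dimensions on either side of it gives
\[
\ve_n(S)=\ve_n(S_1)+\ve_n(S_2)-\ve_n(R)+d_j\qquad\text{for }n=2j-1,\,2j\,.
\]
Substituting into \eqref{e:product} yields the formula. If $j$ is least with $d_j\neq0$, then the product is $1+d_jt^{2j-1}+\cdots$. So it equals $1$ exactly when $\fa=0$. When $\fa=\fa^2$ it equals $\bigl((1+t)/(1-t^2)\bigr)^\tau=(1-t)^{-\tau}$.
\end{proof}

\begin{remark}
Take $S_2=k$ and suppose $S_1$ has finite projective dimension over $R$. Proposition~\ref{p:odd} then recovers the known fact that $\Coker\pi(\vp_1)$ is finite dimensional and lies in odd degrees; compare \cite{Asterisque,AH}. Theorem~\ref{t:two} says that in residual characteristic two every such map is almost small.
\end{remark}

The last result explains what would be involved in removing the hypotheses of Theorem~\ref{B}.

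\begin{proposition}\label{p:flat}
Let $\alpha\colon A\to B$ be a flat local map of complete local rings inducing an isomorphism on residue fields. There is a Tor-independent pair of surjective maps of finite projective dimension, with the same residue field, such that
\[
\fa^{n+1}\cong\Coker\pi^n(\alpha)\qquad\text{for all }n\geqslant2\,.
\]
For this pair, $\fa=\fa^2$ if and only if $\alpha$ is almost small.
\end{proposition}

\begin{proof}
Write $B$ as a quotient of $A[[\mathbf x]]$. Let $\mathbf y$ be a copy of $\mathbf x$, and set $R=A[[\mathbf x,\mathbf y]]$. Imposing the relations of $B$ on $\mathbf x$, respectively on $\mathbf y$, gives quotients $S_1=B[[\mathbf y]]$ and $S_2=B[[\mathbf x]]$.

We have $S_1=B\otimes_{A[[\mathbf x]]}R$, and both $R$ and $S_2$ are flat over $A[[\mathbf x]]$. Hence the pair is Tor-independent. Flatness of $\alpha$ also gives
\[
\Tor^R(S_1,k)\cong\Tor^{A[[\mathbf x]]}(B,k)\cong\Tor^{k[[\mathbf x]]}(k\otimes_AB,k)\,.
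\]
So $S_1$ has finite projective dimension over $R$, and by symmetry so does $S_2$.

The power series extensions $A\to R$ and $B\to S_i$ induce isomorphisms on $\pi^{\geqslant2}$. These identify both maps $\pi^{\geqslant2}(\vp_i)$ with $\pi^{\geqslant2}(\alpha)$. Thus $\fc^n\cong\Coker\pi^n(\alpha)$ for $n\geqslant2$, and Theorem~\ref{A} applies.
\end{proof}

Consequently, even after restriction to degrees at least three, the characteristic zero and finite weak category cases of \cite[Theorem~1]{FGJPP} would settle the corresponding cases of the conjecture on flat maps. We neither prove nor refute these restricted statements. They are instances of the following question, whose answer is positive in characteristic two by Theorem~\ref{B}.

\begin{question}
Is $\fa$ concentrated in degree two for every Tor-independent pair of surjective local maps?
\end{question}

\end{document}
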